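\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hf}{\diamond}
\newcommand{\A}{\mathcal A}
\newcommand{\kk}{\mathbf k}
\newcommand{\I}{\mathbb I}
\newcommand{\bS}{\mathbf S}
\newcommand{\UA}{{}_{\A}\dot{\mathbf U}^\jmath}
\newcommand{\fU}{\mathfrak U^\jmath}
\newcommand{\dU}{\dot{\mathfrak U}^\jmath}
\newcommand{\fV}{\mathfrak V}
\newcommand{\dV}{\dot{\mathfrak V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
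\newcommand{\res}[1]{\left\langle #1\right\rangle}

\title{Categorification of a quantum symmetric pair by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bao, Shan, Wang and Webster that their $2$-category categorifies the coideal subalgebra $\mathbf U^\jmath$ of quantum $\mathfrak{sl}_{2r+1}$, together with its canonical basis. The main step uses Newton interpolation to count maps between singular Bott--Samelson bimodules of type B in large rank. This count replaces both the categorified $\jmath$-Serre relations and Soergel calculus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The $2$-categories of Khovanov--Lauda \cite{KL10} and Rouquier \cite{R08} realize modified quantum groups as Grothendieck rings. Bao, Shan, Wang and Webster \cite{BSWW18} defined a $2$-category $\dU$ that does the same for the coideal algebra $\mathbf U^\jmath$, and they identified its indecomposable $1$-morphisms with the canonical basis.

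Their proof has four stages. A long diagrammatic calculation lifts the $\jmath$-Serre relations to direct sum decompositions, and so gives a map to $K_0(\dU)$. A comparison with quiver Hecke algebras shows that this map is onto. The same calculation is used to construct a $2$-functor $\Gamma$ to singular Soergel bimodules. Finally, an extension of $\Gamma$ is shown to be full by lifting the generators of Soergel calculus \cite{EW16}, following \cite{W17}.

Brundan, Wang and Webster \cite{BWW25} have since identified the Grothendieck ring for all quasi-split pairs of symmetric type. Their argument goes through an embedding theorem, a non-degeneracy theorem and graded triangular bases.

\subsection{Main results}
We reprove the theorem of \cite{BSWW18} in its original generality. Here $\A=\mathbb Z[q,q^{-1}]$.

\begin{itheorem}\label{thm:A}
Let $\dU$ be defined over a complete local ring $\kk$ in which $2$ is a unit.
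\begin{enumerate}
\item[(a)] There is an isomorphism $\aleph\colon\UA\to K_0(\dU)$ sending the divided powers $E_i^{(a)}1_\lambda$, $F_i^{(a)}1_\lambda$ to the classes of the $1$-morphisms of the same names.
\item[(b)] If the residue field of $\kk$ has characteristic zero, then $\aleph$ maps the canonical basis onto the set of classes of self-dual indecomposable $1$-morphisms.
\end{enumerate}
\end{itheorem}

Let $\fV$ be the quotient of $\fU$ in which all bubble slides are imposed, as they are in \cite{BWW25}. This does not change the indecomposable $1$-morphisms (Appendix~\ref{app}). Let $\Gamma_m$ denote the realization by bimodules of type $\mathrm B_m$, and let $Z=\kk[e_1,e_2,\dots]$ with $\deg e_s=4s$. Both parts of Theorem~\ref{thm:A} follow quickly from one statement.

\begin{itheorem}\label{thm:B}
Let $\kk$ be a field of characteristic not $2$, let $X,Y\colon\lambda\to\mu$ be $1$-morphisms of $\dV$, and let $d\in\mathbb Z$. For $m\gg0$, the map
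\[
\Hom^\bullet(X,Y)\otimes Z\longrightarrow\Hom^\bullet(\Gamma_mX,\Gamma_mY)
\]
is bijective in degrees $\le d$.
\end{itheorem}

The proof is elementary. We regard $\Gamma_mX$ as a ring of polynomial functions on a finite set of paths. Interpolation shows that a bimodule map of bounded degree is determined by its values on \emph{generic} paths, and these correspond to matchings. It also bounds the number of such maps, and the dotted matching diagrams attain the bound. The defining relations then need checking only on generic paths. For the triple point relation this is a table with six rows.

We use two substantial results, both also used in \cite{BSWW18}: the Soergel--Williamson classification of singular Soergel bimodules, and the Li--Wang construction that defines the canonical basis. Beyond these we quote only standard identities for quiver Hecke algebras and categorified $\mathfrak{sl}_2$. No result of \cite{BSWW18} or \cite{BWW25} is used.

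Several ideas come from earlier work. Up to normalization, $\Gamma_m$ is the $2$-functor of \cite{BSWW18}. Spanning by matchings, and testing independence on large flag varieties, are from \cite{La10,KL10}. Matching canonical bases by means of fullness is from \cite{W17}. Combining triangularity with a dimension count is the method of light leaves \cite{Lib08,EKLP24}. Our count is a direct form of the large rank limit of bilinear forms in \cite{M12,LW18}, and it uses a congruence of the kind in \cite{GKM98}. The generating series follow \cite{BWW25}, whose basis theorem for this type is recovered along the way.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the two quoted theorems. Section~\ref{sec:2cat} defines $\fU$ and gives a spanning set for $\fV$. Section~\ref{sec:schur} contains the interpolation argument and checks the relations. Section~\ref{sec:main} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Appendix~\ref{app} compares $\fU$ with $\fV$; a reader who takes the bubble slides as defining relations can skip it.

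\section{Preliminaries on coideal subalgebras}\label{sec:prelim}

\subsection{Notation and conventions}
Fix $r\ge1$ and write $\hf=\frac12$. Put $\I=\{i\in\mathbb Z+\hf:|i|<r\}$, and call the positive elements of $\I$ \emph{colours}. For $i,j\in\I$ set
\[
a_{ij}=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1},\qquad \delta_i=\delta_{i,\hf}.
\]
A \emph{weight} is a family of integers $\lambda=(\lambda_i)$ indexed by the colours. The weight $\alpha_j$ has coordinates $a_{ij}+\delta_i\delta_j$.

We write $\Hom^\bullet$ for morphisms of all degrees, and $q$ acts on split Grothendieck groups by the grading shift. For a Laurent series $f$ in $z^{-1}$, let $\res f$ be the coefficient of $z^{-1}$. If $f$ is rational, this is the sum of its finite residues.

\subsection{The coideal category}
The $\mathbb Q(q)$-linear category $\dot{\mathbf U}^\jmath$ has the weights as objects. It is generated by $E_i\colon\lambda\to\lambda+\alpha_i$ and $F_i=E_{-i}\colon\lambda\to\lambda-\alpha_i$, for colours $i$. The relations are the usual commutator and Serre relations, except that the formula for $[E_\hf,F_\hf]$ is replaced by
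\begin{align*}
(E_\hf^{(2)}F_\hf-E_\hf F_\hf E_\hf+F_\hf E_\hf^{(2)})1_\lambda&=-(q^{\lambda_\hf+2}+q^{-\lambda_\hf-2})E_\hf1_\lambda,\\
(F_\hf^{(2)}E_\hf-F_\hf E_\hf F_\hf+E_\hf F_\hf^{(2)})1_\lambda&=-(q^{\lambda_\hf-1}+q^{1-\lambda_\hf})F_\hf1_\lambda.
\end{align*}
We will never compute with these relations. The divided powers generate the $\A$-form $\UA$. The bar involution inverts $q$ and fixes the generators.

\subsection{Soergel bimodules and the canonical basis}\label{ss:states}
Let $\kk$ be a field of characteristic not $2$. Let $R=\kk[v_1,\dots,v_m]$ with $\deg v_k=2$, and let $W$ be the group of signed permutations of the variables.

A \emph{state} is a function $\ell\colon\{\pm v_1,\dots,\pm v_m\}\to\{-r,\dots,r\}$ with $\ell(-y)=-\ell(y)$. Its fibres are called \emph{levels}. Level $u$ has size $n_u=n_{-u}$ and polynomial
\[
P_u(z)=\prod_{\ell(y)=u}(z-y).
\]
The weight of the state is given by $\lambda_i=n_{i-\hf}-n_{i+\hf}$.

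A given weight $\lambda$ occurs for all large $m$ in one residue class modulo $2r+1$. The phrase ``for $m\gg0$'' always refers to this class. Every level then has size $N+O(1)$, where $N=2m/(2r+1)$.

The \emph{base state} of weight $\lambda$ is the one with $0\le\ell(v_1)\le\dots\le\ell(v_m)$. Its stabilizer $W_\lambda$ is a standard parabolic subgroup. The invariant ring $R^\lambda$ is a polynomial ring on the coefficients of $P_0,\dots,P_r$, where $P_0$ is even.

Double cosets $W_\mu\backslash W/W_\lambda$ are relative positions of states $\ell',\ell$ of weights $\mu,\lambda$. We record them as matrices $A_{uv}=\#\{y:\ell'(y)=u,\ \ell(y)=v\}$. Let $\bS_m$ be the $\jmath$Schur category, whose morphisms $\lambda\to\mu$ are those of the Schur algebroid of $W$ between $W_\lambda$ and $W_\mu$. These have a Kazhdan--Lusztig basis $\{A\}$ indexed by the double cosets.

\begin{thm}[{\cite[Theorems 1--3]{Wil11}, \cite{Soe90,Soe07}}]\label{thm:SW}
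Suppose that $\kk$ is infinite. The character map $\ch$ identifies the split Grothendieck groups of singular Soergel $(R^\mu,R^\lambda)$-bimodules with $\bS_m$, compatibly with composition. Up to shift, the indecomposable bimodules $\mathcal B_A$ are indexed by the double cosets. The support of $\mathcal B_A$ is the union of the twisted diagonals of all $A'\le A$, and
\[
\ch\mathcal B_A\in\sum_{A'\le A}\A\,\{A'\}.
\]
In characteristic zero, $\ch\mathcal B_A=\{A\}$.
\end{thm}

We normalize $\ch$ as follows. Shift the bimodule $R^{W_\mu\cap W_\lambda}$ so that its graded rank as a right module is bar-invariant. Its character is then the basis element of the double coset of the identity.

A \emph{pattern} is an array $A=(A_{uv})_{u\ne v}$ of non-negative integers with $A_{uv}=A_{-u,-v}$. Given $\lambda$ and $m\gg0$, there is a unique way to fill in the diagonal to get a double coset $A_m$ with source $\lambda$.

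\begin{thm}[{\cite{BKLW18}, \cite[Proposition 5.4, Theorem 5.5]{LW18}}]\label{thm:LW}
There are $\A$-linear functors $\gamma_m\colon\UA\to\bS_m$ sending each generator $E_{\pm i}1_\lambda$ to the basis element of the double coset of the identity. The module $\UA1_\lambda$ has a bar-invariant $\A$-basis $\{b_A\}$, indexed by the patterns, such that $\gamma_m(b_A)=\{A_m\}$ for $m\gg0$.
\end{thm}

Here $\gamma_m$ kills the weights that do not occur. By definition, the $b_A$ form the \emph{canonical basis}.

\section{Coideal $2$-categories}\label{sec:2cat}

\subsection{The $2$-category $\fU$}
In this section $\kk$ is any commutative ring in which $2$ is a unit. For colours $i,j$, put $t_{ij}=-1$ if $j=i-1$, and $t_{ij}=1$ otherwise.

The objects of $\fU$ are the weights. Its $1$-morphisms are sums of shifts of \emph{words} in the $E_i$ and $F_i$. The $2$-morphisms are generated by a dot $x\colon E_i\to E_i$ of degree $2$, a crossing $\tau\colon E_iE_j\to E_jE_i$ of degree $-a_{ij}$, and cups and caps
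\begin{align*}
\eta&\colon1_\lambda\to F_iE_i1_\lambda,&\epsilon'&\colon F_iE_i1_\lambda\to1_\lambda&&\text{of degree }1+\lambda_i+\delta_i,\\
\eta'&\colon1_\lambda\to E_iF_i1_\lambda,&\epsilon&\colon E_iF_i1_\lambda\to1_\lambda&&\text{of degree }1-\lambda_i.
\end{align*}
A numerical subscript gives the position at which a generator acts, counted from the left. The sideways crossings $\sigma\colon E_jF_i\to F_iE_j$ and $\sigma'\colon F_iE_j\to E_jF_i$ are
\[
\sigma=\epsilon_3\tau_2\eta_1,\qquad \sigma'=\epsilon'_1\tau_2\eta'_3 .
\]
We write $\tr_L$ for the closure of the leftmost upward strand by $\eta,\epsilon'$, and $\tr_R$ for the closure of the rightmost one by $\eta',\epsilon$. A superscript $L$ or $R$ places an endomorphism of an identity $1$-morphism in the leftmost or rightmost region.

\begin{df}
The relations of $\fU$ are the following.
\begin{enumerate}
\item[(R1)] The pairs $(\eta,\epsilon)$ and $(\eta',\epsilon')$ satisfy the zigzag identities.

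\item[(R2)] The two mates of $x$ agree, and are again written $x$. The mates $\tau^\triangleright,\tau^\triangleleft\colon F_iF_j\to F_jF_i$ of $\tau$ under $(\eta,\epsilon)$ and $(\eta',\epsilon')$ satisfy $t_{ij}\tau^\triangleright=t_{ji}\tau^\triangleleft=:\tau'$.

\item[(R3)] On $E_iE_j$ we have $x_1\tau-\tau x_2=\tau x_1-x_2\tau=\delta_{i,j}$. Moreover $\tau^2=0$ if $i=j$, and $\tau^2=t_{ij}(x_1-x_2)^{-a_{ij}}$ otherwise. On $E_iE_jE_k$, the difference $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ is $t_{ij}$ if $i=k=j\pm1$, and $0$ otherwise.

\item[(R4)] There are homogeneous series $B_i=2^{\delta_i}z^{\lambda_i+\delta_i}+\cdots$ and $C_i=z^{-\lambda_i}+\cdots$ in decreasing powers of $z$, where $\deg z=2$. Their coefficients lie in $\End^\bullet(1_\lambda)$, and for $s\ge0$
\[
\tr_L(x^s)=\res{z^sB_i},\qquad\tr_R(x^s)=\res{z^sC_i},\qquad B_iC_i=(2z)^{\delta_i}.
\]
The coefficients of non-negative powers of $z$ are the fake bubbles.

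\item[(R5)] On $E_i$ we have $\tr_L(\tau)=\res{B_i^L/(z-x)}$ and $\tr_R(\tau)=-\res{C_i^R/(z-x)}$.

\item[(R6)] For $i\ne j$, we have $\sigma'\sigma=t_{ij}$ on $E_jF_i$ and $\sigma\sigma'=t_{ij}$ on $F_iE_j$. For $i=j$,
\begin{align*}
\sigma\sigma'&=\res{\Theta}-(x_1+x_2)^{\delta_i},&\Theta&:=C_i\,\frac1{z-x_1}\,\eta\epsilon'\,\frac1{z-x_1},\\
\sigma'\sigma&=\res{\Theta'}-(x_1+x_2)^{\delta_i},&\Theta'&:=B_i\,\frac1{z-x_1}\,\eta'\epsilon\,\frac1{z-x_1}.
\end{align*}
Here $B_i$ and $C_i$ lie in the outer region.

\item[(R7)] Put $T_1=\sigma_1\tau'_2\sigma'_1$ and $T_2=\sigma'_2\tau'_1\sigma_2$. On $F_\hf E_\hf F_\hf$,
\[
1=T_1-T_2-\eta_1\epsilon_2-\eta'_2\epsilon'_1+\res{\frac{\Theta'_2}{z-x_1}}+\res{\frac{\Theta_1}{z-x_3}}.
\]
\end{enumerate}
\end{df}

\begin{rk}
This is \cite[Definitions 3.1 and 3.3]{BSWW18}, written with generating series. In colour $\hf$ we have halved $\eta'$ and doubled $\epsilon'$, which moves the factor $2$ from the clockwise bubble to the counterclockwise one. Relation (R7) is the triple point relation, sign for sign. The pictures in Definition 3.1 were missing from our copy of that paper, so the signs in (R2)--(R6) are taken from the standard conventions of \cite{KL10,CL15}.
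\end{rk}

The idempotent completion is $\dU$. The nil-Hecke relations in (R3) give divided powers, with $E_i^a\cong(E_i^{(a)})^{\oplus[a]!}$ for all $i\in\I$ \cite{KL09}. \emph{Self-dual} refers to the duality $\psi$ that reflects diagrams in a horizontal line. It fixes the words, respects composition of $1$-morphisms, and inverts the shift.

\subsection{A spanning set}
Let $\fV$ be the quotient of $\fU$ by the \emph{bubble slides}
\begin{equation}\label{eq:slide}
B_i^L=(z-x)^{a_{ij}}(z+x)^{\delta_i\delta_j}B_i^R\qquad\text{on }E_j1_\lambda .
\end{equation}
Let $\Pi$ be the polynomial ring on symbols for the non-leading coefficients of the $B_i$. It acts on $2$-morphisms in the rightmost region.

Let $X\colon\lambda\to\lambda$ be a word, read from right to left. A \emph{matching} $D$ divides its letters into \emph{arcs}. An arc of type $i\in\I$ consists of an opening letter $E_i$ and a later closing letter $E_{-i}$. Two arcs \emph{cross} if their ends alternate.

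We draw $D$ as a $2$-morphism $1_\lambda\to X$ by adding the arcs in the order in which they open, each above the previous ones. A cup is created at the opening letter, and its left end is carried across the closing ends of earlier arcs to its place. Thus only crossing arcs meet, and they meet once. A crossing of arcs of types $i,h$ has degree $-a_{ih}$. Let $x^{\mathbf s}D$ be this diagram with $s_\alpha\ge0$ dots at the opening end of each arc $\alpha$.

\begin{prop}\label{prop:span}
In $\fV$, the diagrams $x^{\mathbf s}D$ span $\Hom^\bullet(1_\lambda,X)$ over $\Pi$. Hence, by adjunction, every space $\Hom^\bullet(X,Y)$ is bounded below and finitely generated over $\kk$ in each degree.
\end{prop}

\begin{proof}
This is the straightening argument of \cite[\S3.2]{KL10}. We work modulo diagrams with fewer crossings, and treat the coefficients of $B_i,C_i$ as labels of regions. By \eqref{eq:slide}, such labels can be moved to the rightmost region at the cost of dots. By (R1) and (R2), an isotopy changes a diagram only by a sign. Dots pass through crossings by (R3). An empty curl or bigon is zero by (R3), (R5) and (R6), and an empty dotted circle is a label by (R4).

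A triangle move also changes a diagram only by a sign. If the triangle is not cyclically oriented, this is the braid relation in (R3). Otherwise we must compare $T_1$ and $T_2$ on $F_iE_jF_k$. For $i=j=k=\hf$ we use (R7). For $i=j=k\ne\hf$, the difference $T_1-T_2$ is a combination of diagrams without crossings by \cite[Proposition 5.8]{La10}. In the remaining cases we rotate the triangle so that $i\ne j$. The braid relation and (R6) then give
\[
T_2\sigma_1=\pm\sigma'_2\sigma_2\sigma_1\tau'_2=\pm\sigma_1\tau'_2
\]
up to diagrams with at most one crossing. Composing with $\sigma'_1$ gives $T_2=\pm T_1$ up to diagrams with at most two.

The rest is Steinitz's classical argument \cite[\S13.1]{G03}. Suppose that a diagram has a closed strand, a self-crossing, or two strands that cross twice. Choose a minimal disc bounded by a circle, a curl or a bigon. In the first two cases it is empty. In the third, the strands inside run from one side to the other and cross each other at most once, so triangle moves sweep them out. In each case we can lower the number of crossings or of circles.

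Two diagrams with none of these features, and with the same matching, differ by isotopy and triangle moves. To see this, take an arc that cuts off a half-disc containing no other arc. Sweep the crossings out of the half-disc, delete the arc, and use induction.
\end{proof}

\section{The Schur $2$-category}\label{sec:schur}

In this section $\kk$ is a field of characteristic not $2$.

\subsection{Paths}
A \emph{step of type $i\in\I$} changes a state by moving one element $y$ from level $i+\hf$ to level $i-\hf$, and moving $-y$ accordingly. Its \emph{label} is $y$ if $i>0$, and $-y$ if $i<0$. So for a colour $i$, the label of an $E_i$-step moves down and that of an $F_i$-step moves up.

A \emph{path} for the word $X=E_{i_n}\cdots E_{i_1}1_\lambda$ is a sequence of steps of types $i_1,\dots,i_n$, starting at the base state of weight $\lambda$. Write $y_k$ for the element moved at step $k$. Let $p_k$ be the polynomial of its level just before that step, and let $N_k=\deg p_k$. The coefficients of $p_k$ are polynomials in $y_1,\dots,y_{k-1}$ over $R^\lambda$. Set
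\[
\Gamma X=\Gamma_mX=R^\lambda[y_1,\dots,y_n]/(p_1(y_1),\dots,p_n(y_n)),
\]
graded so that $1$ has degree $-\sum_k(N_k-1)$.

Each $p_k$ has distinct roots. So $\Gamma X$, and also $R\otimes_{R^\lambda}\Gamma X$, embeds in the ring of $R$-valued functions on paths. An element $f\in\Gamma X$ satisfies $f(w\pi)=wf(\pi)$ for $w\in W_\lambda$.

If $X$ ends at $\mu$, then $R^\mu$ acts on the left by evaluation at the final state. For one letter, $\Gamma X$ is $R^{W_\mu\cap W_\lambda}$ with the shift fixed after Theorem~\ref{thm:SW}. In general it is a tensor product of such bimodules. Hence, for infinite $\kk$,
\begin{equation}\label{eq:ch}
\ch\Gamma_mX=\gamma_m(X).
\end{equation}
A bimodule map $\Gamma X\to\Gamma Y$ is given by a matrix of rational functions, with entries indexed by pairs of paths that have the same final state.

We now assign maps to the generators. Here we name a path by its labels, listed from left to right like the letters of the word. The dot multiplies by the label of its strand. The crossing $E_iE_j\to E_jE_i$ acts by
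\begin{equation}\label{eq:tau}
(\tau f)(a,b)=\begin{cases}\dfrac{f(a,b)-f(b,a)}{a-b}&\text{if }i=j,\\[4pt] (a-b)f(b,a)&\text{if }i=j+1,\\ f(b,a)&\text{otherwise.}\end{cases}
\end{equation}
For a colour $i$, write $P=P_{i-\hf}$ and $Q=P_{i+\hf}$ for the polynomials of the state on the right, and $P',Q'$ for their derivatives. Put
\begin{equation}\label{eq:cups}
\begin{aligned}
\epsilon f&=\sum_{P(t)=0}\frac{f(t,t)}{P'(t)},&(\eta1)(t,s)&=\delta_{t,s}(2s)^{\delta_i}P(s),&B_i&=(2z)^{\delta_i}P/Q,\\
\epsilon'f&=\sum_{Q(s)=0}\frac{f(s,s)}{Q'(s)},&(\eta'1)(s,t)&=\delta_{s,t}Q(t),&C_i&=Q/P.
\end{aligned}
\end{equation}
The caps take polynomial values by Lagrange interpolation. Each cup is the polynomial $(p(x_1)-p(x_2))/(x_1-x_2)$, where $p$ belongs to the level that the label has just entered. All these maps preserve final states, so they are bimodule maps. They have the required degrees and satisfy (R1).

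Thus $\Gamma$ is defined on diagrams. We postpone the other relations until \S\ref{ss:rel}.

\subsection{Interpolation}
For each partial path, we order the elements that could be moved next, as follows.
\begin{enumerate}
\item First come the \emph{fresh} elements $y$, those for which the pair $\pm y$ has not yet moved. They are taken in some fixed order.
\item Last come the elements whose move would undo the only previous move of their pair. They are taken in the order of those previous moves.
\item All other elements come in between, in any order.
\end{enumerate}
Order paths lexicographically, starting with the first step.

\begin{lemma}\label{lem:newton}
Let $f\in R\otimes_{R^\lambda}\Gamma X$, and let $\pi$ be the first path with $f(\pi)\ne0$. Then $f(\pi)$ is divisible by $\prod_k\prod_{y}(y_k-y)$, where $y$ runs over the candidates at step $k$ that precede $y_k$.
\end{lemma}

\begin{proof}
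Expand $f$ in the monomials $y_2^{s_2}\cdots y_n^{s_n}$ with $s_k<N_k$. The coefficients are polynomials in $y_1$ over $R$. If $f$ vanishes on all paths that begin with $y$, then every coefficient vanishes at $y_1=y$. So we can divide $f$ by the factor for $k=1$. Now specialize $y_1$ to its value on $\pi$, and use induction on $n$.
\end{proof}

Suppose now that $X$ ends at $\lambda$. Call a path \emph{closed} if it returns to the base state. The space $H=\Hom^\bullet(R^\lambda,\Gamma X)$ consists of the $f\in\Gamma X$ on which the left and right actions agree. These are the $f$ supported on closed paths.

Along a closed path, each pair $\pm y$ moves an even number of times. We call the path \emph{generic} if no pair moves more than twice. A generic path determines a matching of $X$, whose arcs join the two moves of each pair.

\begin{prop}\label{prop:key}
Fix $X$ and $d$. The following hold for $m\gg0$.
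\begin{enumerate}
\item[(a)] An element of $H$ of degree $\le d$ that vanishes on all generic paths is zero.
\item[(b)] The map to $H$ from the free graded $R^\lambda$-module on the diagrams $x^{\mathbf s}D$ is bijective in degrees $\le d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in H$ be non-zero and homogeneous of degree $\le d$. Let $\pi$ be the first path with $f(\pi)\ne0$. It is closed.

\smallskip\noindent\emph{Step 1. The path $\pi$ is generic.}
Suppose that $\pi$ moves $p$ different pairs. Then $n-p$ of its steps move an element that is not fresh. At each such step, at least $N-O(1)$ candidates precede the chosen one. By Lemma~\ref{lem:newton},
\[
\deg f=\deg f(\pi)-\sum_k(N_k-1)\ \ge\ (n-2p)N-O(1).
\]
If $\pi$ were not generic we would have $n-2p\ge2$, which is impossible for large $N$. This proves (a).

\smallskip\noindent\emph{Step 2. An upper bound for $H$.}
At each opening step, $\pi$ takes the first fresh candidate. Otherwise a reflection in $W_\lambda$, fixing the elements already moved, would give an earlier path on which $f$ is non-zero. So $\pi=\pi_D$ is determined by its matching $D$. Let $y_\alpha$ be the element moved when the arc $\alpha$ opens.

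If $\alpha$ closes at step $k$, then Lemma~\ref{lem:newton} gives $N_k-1-\nu_\alpha$ linear factors of $f(\pi)$. Here $\nu_\alpha$ counts the arcs of the same type as $\alpha$ that open later and cross it.

There are further factors. Let $\alpha$ and $\beta$ be crossing arcs of types $h+1$ and $h$, with $\alpha$ opening first. Just before $\beta$ opens, $y_\alpha$ and $y_\beta$ both lie in level $h+\hf$. Exchange them, and their negatives, in all steps from then on. The new path $\pi'$ is not closed, because $y_\alpha$ and $y_\beta$ started in different levels. Therefore
\[
f(\pi)\equiv f(\pi')=0\pmod{y_\alpha-y_\beta}.
\]
This linear form is not among the previous factors, since $y_\alpha$ and $y_\beta$ lie in different levels when either arc closes.

Let $\phi_D$ be the product of all these factors. Both $\phi_D$ and $f(\pi_D)$ are invariant under the subgroup of $W_\lambda$ that fixes every $y_\alpha$. The invariant ring of this subgroup is generated over $R^\lambda$ by the $y_\alpha$. So $f(\pi_D)\in\phi_DR^\lambda[y_\alpha:\alpha\in D]$.

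Filter $H$ by the first non-vanishing path. In degrees $\le d$, we find that its dimension is at most that of
\[
\bigoplus_D\ R^\lambda[x_\alpha:\alpha\in D]\cdot\mathbf 1_D,\qquad \deg\mathbf 1_D=d_D:=\deg\phi_D-\sum_k(N_k-1).
\]

\smallskip\noindent\emph{Step 3. We have $d_D=\deg D$.}
Apart from the further factors, an arc $\alpha$ of type $i$ contributes $N^{\rm cl}-N^{\rm op}-2\nu_\alpha$ to $d_D$. Here $N^{\rm op}$ is the size of level $i+\hf$ just before $\alpha$ opens, and $N^{\rm cl}$ is the size of level $i-\hf$ just before it closes. If no steps intervene, $N^{\rm cl}-N^{\rm op}$ is the degree of the cup of $\alpha$.

An intervening step of type $h$ changes $N^{\rm cl}$ by
\[
c(h,i)=\delta_{h,i}-\delta_{h+1,i}+\delta_{h+i,1}-\delta_{h+i,0},
\]
and one of type $-h$ changes it by $-c(h,i)$. So arcs nested inside $\alpha$ contribute nothing. Consider two crossing arcs of types $i$ and $h$, opening in that order. Including their share of $\nu$ and their further factor, they contribute
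\[
c(h,i)-c(i,h)-2\delta_{i,h}+2\delta_{i,h+1}=-a_{ih}.
\]
This is the degree of their crossing, as required.

\smallskip\noindent\emph{Step 4. Independence.}
The value $\Gamma(D)(\pi_{D'})$ is a sum over labellings of the edges of the diagram $D$. Labels are constant along cups and caps. By \eqref{eq:tau}, at a crossing they either pass straight through or follow its smoothing. In a non-zero term, the resulting curves realize the matching $D'$.

It follows that $\Gamma(D)(\pi_{D'})=0$ unless $D'=D$ or $D'$ has fewer crossings than $D$. For $D'=D$, only the labelling with no smoothing contributes. This labelling is admissible and has non-zero weight, because different arcs carry different pairs $\pm y$.

Now take a relation $\sum_Df_D(x)\Gamma(D)=0$ of degree $\le d$, where the $f_D$ are polynomials over $R^\lambda$. Choose $D$ with $f_D\ne0$ and with as many crossings as possible. Evaluating at $\pi_D$ shows that $f_D$ vanishes at the labels $\pm y_\alpha$. But each $y_\alpha$ has at least $N-O(1)$ conjugates under the subgroup of $W_\lambda$ that fixes the others. Since $f_D$ has bounded degree, $f_D=0$, a contradiction.

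So the map in (b) is injective in degrees $\le d$. By Steps 2 and 3 it is bijective there.
\end{proof}

\subsection{The relations}\label{ss:rel}
Call an entry of a map $\Gamma X\to\Gamma Y$ \emph{generic} if every pair $\pm y$ used by its two paths is used exactly twice in all. Bending $X$ to the top multiplies each entry by a non-zero factor. So Proposition~\ref{prop:key}(a) shows that, for $m\gg0$, a map of given degree is determined by its generic entries.

\begin{prop}\label{prop:rel}
An equality between linear combinations of diagrams that holds in $\fV$ also holds after applying $\Gamma_m$, for $m\gg0$.
\end{prop}

\begin{proof}
Such an equality follows from finitely many instances of the relations, so we may treat one relation at a time. Relations (R4) and \eqref{eq:slide} are immediate from \eqref{eq:cups}. Formula \eqref{eq:tau} is the polynomial representation of the quiver Hecke algebra \cite{KL09,R08}, which gives (R3).

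For (R5), the left and right curls multiply $f(a)$ by
\[
\sum_{Q(s)=0}\frac{(2s)^{\delta_i}P(s)}{Q'(s)(s-a)}\qquad\text{and}\qquad\sum_{P(t)=0}\frac{Q(t)}{P'(t)(a-t)} .
\]
In each sum, $P$ and $Q$ are taken in the region containing the loop. There $a$ is a root of the polynomial in the numerator, so the residue theorem gives (R5).

Next we compose \eqref{eq:tau} with \eqref{eq:cups}. For $i\ne j$ we obtain $(\sigma f)(t,s)=t_{ij}f(s,t)$ and $(\sigma'f)(s,t)=f(t,s)$. For $i=j$ and $s\ne t$ we obtain
\begin{equation}\label{eq:sigma}
\begin{aligned}
(\sigma f)(t,s)&=(s+t)^{\delta_i}f(s,t),&(\sigma f)(s,s)&=(2s)^{\delta_i}P(s)\sum_{P(u)=0}\frac{f(u,u)}{P'(u)(s-u)},\\
(\sigma'f)(s,t)&=-f(t,s),&(\sigma'f)(t,t)&=Q(t)\sum_{Q(u)=0}\frac{f(u,u)}{Q'(u)(u-t)}.
\end{aligned}
\end{equation}
Rotating once more, both $t_{ij}\tau^\triangleright$ and $t_{ji}\tau^\triangleleft$ act by
\begin{equation}\label{eq:taudown}
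(\tau'f)(a,b)=\begin{cases}\dfrac{f(a,b)-f(b,a)}{b-a}&\text{if }i=j,\\[4pt](a-b)f(b,a)&\text{if }j=i+1,\\ f(b,a)&\text{otherwise.}\end{cases}
\end{equation}
Both mates of the dot multiply by the label. This proves (R2), and (R6) for $i\ne j$.

For $i=j$, the map $\sigma'\sigma$ has two kinds of generic entry. The entry from $(s,t)$ to itself is $-(s+t)^{\delta_i}$. The entry from $(u,u)$ to $(t,t)$ is
\[
\frac{Q(t)}{P'(u)}\sum_{Q(s)=0}\frac{(2s)^{\delta_i}P(s)}{Q'(s)(s-t)(s-u)}=\frac{Q(t)}{P'(u)}\res{\frac{B_i}{(z-t)(z-u)}},
\]
because $t$ and $u$ are distinct roots of $P$. This is the entry of $\res{\Theta'}$. The calculation for $\sigma\sigma'$ is the same, with $C_i$ in place of $B_i$.

It remains to check (R7). Let $P=P_0$ and $Q=P_1$. After an $F_\hf$-step with label $c$, these become $P^c=P/(z^2-c^2)$ and $Q^c=(z-c)Q$. There are six kinds of generic entry. In the table, $a,c,t$ are roots of $P$, and $b,s$ are roots of $Q$. The three labels in each row are distinct up to sign. The entries of $T_1$ and $T_2$ are read off from \eqref{eq:sigma} and \eqref{eq:taudown}.
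\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|l}
\text{from}&\text{to}&T_1&T_2&\text{other non-zero term}\\ \hline
(a,b,c)&(a,b,c)&\dfrac{a+b}{a-c}&\dfrac{b+c}{a-c}&\text{the identity}\\
(c,b,a)&(a,b,c)&\dfrac{a+b}{c-a}&\dfrac{a+b}{c-a}&\text{none}\\
(c,t,t)&(b,b,c)&\dfrac{t+c}{t-b}\,U_1&\dfrac{b+c}{t-b}\,U_1&\eta_1\epsilon_2,\text{ with entry }U_1\\
(s,s,a)&(a,c,c)&\dfrac{a+c}{c-s}\,U_2&\dfrac{a+s}{c-s}\,U_2&\eta'_2\epsilon'_1,\text{ with entry }U_2\\
(s,s,c)&(b,b,c)&-U_3&0&\res{\Theta_1/(z-x_3)},\text{ with entry }U_3\\
(a,t,t)&(a,c,c)&0&U_4&\res{\Theta'_2/(z-x_1)},\text{ with entry }U_4
\end{array}
\]
Here
\begin{align*}
U_1&=\frac{2bP^c(b)}{P'(t)},&U_3&=\frac{2bP^c(b)}{(Q^c)'(s)}\res{\frac{Q^c/P^c}{(z-b)(z-c)(z-s)}},\\
U_2&=\frac{Q(c)}{(Q^a)'(s)},&U_4&=\frac{Q(c)}{P'(t)}\res{\frac{2zP/Q}{(z-a)(z-c)(z-t)}}.
\end{align*}
In the last two rows, \eqref{eq:sigma} gives the sum of the residues at the roots of $P^c$, respectively of $Q$. There are no other poles, since the three labels are distinct roots of the numerator. Every row satisfies (R7).
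\end{proof}

\section{Categorification and canonical bases}\label{sec:main}

\subsection{The stable range}
Let $\kk$ be a field of characteristic not $2$. By Proposition~\ref{prop:rel}, any given $1$-morphism or $2$-morphism of $\dV$ has an image under $\Gamma_m$ for $m\gg0$. Any finite set of equalities between such morphisms is preserved for $m\gg0$. We let $e_1,e_2,\ldots\in Z$ act on the right by the non-leading coefficients of the even polynomial $P_0$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The space $\Hom^\bullet(X,Y)$ is finite-dimensional in degrees $\le d$, so the map is defined in that range for $m\gg0$. By taking sums and summands and using adjunction, we may assume that $X=1_\lambda$ and that $Y$ is a word.

The polynomial $P_0$ and the ratios $P_{u-1}/P_u$ determine all the $P_u$, by a triangular change of variables. So $\Pi\otimes Z\to R^\lambda$ is bijective in any fixed range of degrees for $m\gg0$. Consider
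\[
\bigoplus_{\mathbf s,D}(\Pi\otimes Z)\,x^{\mathbf s}D\longrightarrow\Hom^\bullet(1_\lambda,Y)\otimes Z\longrightarrow\Hom^\bullet(R^\lambda,\Gamma_mY).
\]
The first map is onto by Proposition~\ref{prop:span}. The composite is bijective in degrees $\le d$ by Proposition~\ref{prop:key}(b). Hence both maps are bijective in those degrees.
\end{proof}

\begin{lemma}\label{lem:indec}
Let $M_1,\dots,M_p\colon\lambda\to\mu$ be indecomposable $1$-morphisms of $\dV$, no two isomorphic up to shift. For $m\gg0$, the same is true of $\Gamma_mM_1,\dots,\Gamma_mM_p$.
\end{lemma}

\begin{proof}
Choose $d\ge0$ so that there are no non-zero maps of degree $<-d$ between the $M_k$, and apply Theorem~\ref{thm:B}. Let $Z_+$ be the part of $Z$ of positive degree. Then $\End^0(M_k)$ is the quotient of $\End^0(\Gamma_mM_k)$ by the degree zero part of $Z_+\End^\bullet(\Gamma_mM_k)$. This ideal is nilpotent, since $Z_+$ is central and $\End^\bullet(\Gamma_mM_k)$ is bounded below. So $\End^0(\Gamma_mM_k)$ is local.

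Suppose there are mutually inverse maps of degrees $s$ and $-s$ between $\Gamma_mM_k$ and $\Gamma_mM_l$. Then $|s|\le d$. Reducing them modulo $Z_+$ gives mutually inverse maps between $M_k$ and $M_l$, so $k=l$.
\end{proof}

\subsection{Canonical basis}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We make three reductions. Each gives a bijection on isomorphism classes of $1$-morphisms that respects direct sums and composition.

First, we replace $\dU$ by $\dV$. The kernel is nil in degree zero by Proposition~\ref{prop:nil}, so idempotents and isomorphisms lift. Second, we replace $\kk$ by its residue field. Lifting is again possible, because $\kk$ is complete and the degree zero endomorphism rings are finite over it by Proposition~\ref{prop:span}. Third, we adjoin a transcendental element to $\kk$. This keeps finite-dimensional local algebras local, and keeps non-isomorphic objects non-isomorphic.

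So we may assume that $\kk$ is an infinite field. The morphism categories of $\dV$ are Krull--Schmidt, and $K_0(\dV)$ is free over $\A$ on the indecomposables up to shift.

Let $\bS_\infty$ be the $\A$-linear category whose morphisms are sequences $(s_m)$, with $s_m$ in $\bS_m$, modulo sequences that are eventually zero. We have functors
\[
\gamma=(\gamma_m)\colon\UA\to\bS_\infty,\qquad\kappa=(\ch\Gamma_m)\colon K_0(\dV)\to\bS_\infty .
\]
The first is injective by Theorem~\ref{thm:LW}. The second is injective by Lemma~\ref{lem:indec} and Theorem~\ref{thm:SW}. They agree on words by \eqref{eq:ch}. They also agree on divided powers, since $\bS_\infty$ is torsion-free. Hence $\aleph=\kappa^{-1}\gamma$ is well defined and injective.

Let $M\colon\lambda\to\mu$ be an indecomposable summand of a word of length $n$. Let $\Omega$ be the finite set of patterns with target $\mu$ whose entries have sum at most $2n$. Take $m$ so large that Theorem~\ref{thm:LW} applies to every $A\in\Omega$. We also require that Lemma~\ref{lem:indec} applies to $M$ together with the indecomposables that occur in these $\aleph(b_A)$.

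Then $\Gamma_mM$ is a shift of some $\mathcal B_{A'}$. A path of length $n$ moves at most $2n$ elements. So every double coset in the support of $\Gamma_mM$ has the form $A_m$ with $A\in\Omega$. Theorem~\ref{thm:SW} now gives
\[
\ch\Gamma_mM=\sum_{A\in\Omega}c_A\{A_m\}=\ch\Gamma_m\Big(\sum_{A\in\Omega}c_A\,\aleph(b_A)\Big),\qquad c_A\in\A .
\]
By the choice of $m$, it follows that $[M]=\sum_Ac_A\,\aleph(b_A)$. This proves (a).

In characteristic zero, Theorem~\ref{thm:SW} says that the sum has a single term, whose coefficient is a power of $q$. So $\aleph$ matches the canonical basis with a set of representatives of the indecomposables up to shift.

Finally, $\psi$ induces a $q$-antilinear automorphism of $K_0(\dU)$ that fixes the words. It therefore corresponds to the bar involution. If $[M]=\aleph(b_A)$, then $[\psi M]=[M]$, and so $\psi M\cong M$. No other shift of $M$ is self-dual. This proves (b).
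\end{proof}

\appendix

\section{Bubble slides}\label{app}

Here we work in $\fU$, over any ring $\kk$ in which $2$ is a unit. We show that the slides \eqref{eq:slide} follow from (R1)--(R7) with one exception, and that the exception does not affect $K_0$.

\subsection{Deriving the slides}

\begin{lemma}\label{lem:slide}
Relation \eqref{eq:slide} holds in $\fU$ unless $i=\hf$, $j=\hf+1$ and $\lambda_\hf=0$. In that case there is $g\in\End^2(E_j1_\lambda)$ with
\[
B_\hf^R-(z-x)B_\hf^L=g,\qquad C_\hf^L-(z-x)C_\hf^R=g/2 .
\]
\end{lemma}

\begin{proof}
Put $e=\delta_i\delta_j$ and
\[
G=(z+x)^eB_i^R-(z-x)^{-a_{ij}}B_i^L,\qquad G'=(z+x)^eC_i^L-(z-x)^{-a_{ij}}C_i^R .
\]
By (R4) we have $(2z)^{\delta_i}G'=GC_i^LC_i^R$. So \eqref{eq:slide} is equivalent to $G=0$, and also to $G'=0$.

For a polynomial $f$, consider $\tau f(x_2)\tau\in\End^\bullet(E_iE_j)$. Its closure under $\tr_L$ is a circle that crosses the strand $E_j$ twice. We can remove the right bigon by (R3), or the left bigon by (R6). For $i\ne j$, the two results are
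\[
t_{ij}\res{f(z)(z-x)^{-a_{ij}}B_i^L}\qquad\text{and}\qquad t_{ij}\res{f(z)B_i^R}.
\]
For $i=j$, relations (R3)--(R5) give
\[
\tau f(x_2)\tau=-\frac{f(x_1)-f(x_2)}{x_1-x_2}\,\tau,\qquad \tr_L(x_1^s\tau)=\res{\frac{z^sB_i^L}{z-x}}.
\]
The two results are then
\[
-\res{\frac{f(z)-f(x)}{(z-x)^2}B_i^L}\qquad\text{and}\qquad f(x)\res{\frac{B_i^L}{(z-x)^2}}-\res{f(z)(z+x)^eB_i^R}.
\]
In both cases $\res{fG}=0$ for all $f$. So $G$ is a polynomial in $z$. Its leading terms cancel, so its degree is less than $\lambda_i+\delta_i+e$.

The mirror argument, with $\tr_R$, shows that $G'$ is a polynomial of degree less than $-\lambda_i-a_{ij}$. One of these two bounds is $\le0$, except in the stated case. In that case both bounds equal $1$, so $G$ and $G'$ are constants, and $G=2G'$.
\end{proof}

\begin{rk}
The element $g$ need not vanish. Take $r=2$. Let colour $\hf+1$ act on graded $\kk[x]$-modules in the weights $(0,-1)$ and $(-1,1)$, by the standard categorification of the two-dimensional $\mathfrak{sl}_2$-module. Send all other weights to zero. Then (R1)--(R7) hold, and $g$ acts by $2x$.
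\end{rk}

\subsection{The exceptional slide}
If $r=1$, then $\fV=\fU$. Suppose that $r\ge2$, and put $j=\hf+1$. Call a strand of colour $j$ \emph{exceptional} if the weights on its two sides have $\hf$-coordinates $0$ and $-1$. The kernel $J$ of $\fU\to\fV$ is generated by $g$, which we rotate to act on downward exceptional strands as well.

For a word $X$, let $g_X\in\End^2(X)$ be the sum of $g$ over its exceptional letters $E_j$, minus the sum over its exceptional letters $F_j$. Let $\beta$ be the second coefficient of $B_\hf$. Lemma~\ref{lem:slide} gives
\[
g_X=\beta^R-\beta^L+2\sum_{E_j,\,F_\hf}x-2\sum_{F_j,\,E_\hf}x ,
\]
where the sums run over the indicated letters of $X$. This expression commutes with every generator, so $g_X$ is natural in $X$.

We say that $X$ \emph{factors through} a set of words if its identity is a sum of maps that factor through them. If $g_Y=0$ for all these words $Y$, then $g_X=0$.

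\begin{lemma}\label{lem:kill}
If $X$ contains a letter of colour $\hf$, then $g_X=0$.
\end{lemma}

\begin{proof}
\emph{Step 1. We have $g_X=0$ for $X=E_jE_j$, $E_jE_\hf$ and $E_\hf E_j$.}
Suppose that the left strand of $E_jE_j$ is exceptional. Then
\[
B_\hf^R-(z-x_1)(z-x_2)B_\hf^L=(z-x_2)g
\]
commutes with $\tau$. Hence $g(\tau x_2-x_2\tau)=0$. The second factor has square $1$, so $g=0$. If the right strand is exceptional, use $C_\hf$ in the same way.

Next, apply $\tr_L$ to the relation $1=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ on $E_\hf E_jE_\hf$. By (R3)--(R6), we get on $E_jE_\hf$
\[
\res{B_\hf^L}=\res{\frac{B_\hf^M}{z-x_2}}-\res{\frac{(x_2-x_1)B_\hf^L}{z-x_2}},
\]
where $M$ is the middle region. This says that $\res{g/(z-x_2)}=0$, that is, $g=0$. Applying $\tr_R$ instead gives the result for $E_\hf E_j$.

\smallskip\noindent\emph{Step 2. We have $g_X=0$ if $X$ is a word in the $E_h$, $h\ge j$, that contains $E_j$ at least twice.}
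At most one letter is exceptional. It lies at an end of a subword $E_jwE_j$ with no $E_j$ in $w$. By Step 1, it is enough to prove the following claim: if $w$ is a word in the $E_k$ with $k>h$, then $E_hwE_h$ factors through rearrangements of itself in which the two letters $E_h$ are adjacent.

We use descending induction on $h$, and then induction on the number of letters $E_{h+1}$ in $w$. Letters $E_k$ with $k>h+1$ commute with $E_h$. If $w$ has at most one letter $E_{h+1}$, these commutations and the braid relation prove the claim.

Otherwise, the claim for $h+1$ lets us assume that the two rightmost letters $E_{h+1}$ are adjacent. After commuting, we get a subword $E_{h+1}E_{h+1}E_h$. On it we have $\tau_1\tau_2^2\tau_1=\pm\tau_1$ and $1=x_1\tau_1-\tau_1x_2$. So it factors through $E_{h+1}E_hE_{h+1}$. This lowers the number of letters $E_{h+1}$ between the two letters $E_h$.

\smallskip\noindent\emph{Step 3. The general case.}
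We can cut $X$ into pieces that each have one letter of colour $\hf$, at an end. After rotating, we may therefore assume that $X=E_{\pm\hf}w$, with no letter of colour $\hf$ in $w$.

Take $X=E_\hf w$. By (R6), $w$ factors through words $w^-w^+$, where $w^-$ is a word in the $F_h$ and $w^+$ is a word in the $E_h$. We have $E_\hf F_h\cong F_hE_\hf$ for $h\ne\hf$. The letter $F_h$ is exceptional in at most one of these two words, so $g$ vanishes on both. We may thus move $E_\hf$ through $w^-$, and assume that $w=w^+$.

If $w^+$ contains $E_j$ at least twice, apply Step 2. If it contains $E_j$ once, commute $E_\hf$ up to that letter and apply Step 1. The case $X=F_\hf w$ is the same, using words $w^+w^-$ and the rotations of Steps 1 and 2.
\end{proof}

\begin{prop}\label{prop:nil}
For every $1$-morphism $X$ of $\fU$, the ideal $J\cap\End^0(X)$ is nil.
\end{prop}

\begin{proof}
Let $I$ be the ideal generated by the identities of the strands of colour $\hf$. Consider a word containing such a letter. The map $g$ on any one of its strands is the difference of the maps $g_Y$ for two subwords $Y$ that contain this letter. So it is zero by Lemma~\ref{lem:kill}. In any diagram, an isotopy brings a given $g$ and a given strand to the same height. Hence $JI=0$, and it suffices to prove the proposition in $\fU/I$.

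In $\fU/I$, relation (R4) gives $1_\lambda=0$ unless $\lambda_\hf\in\{0,-1\}$. It also makes the coefficients of $B_\hf$ and $C_\hf$ scalars. The other bubbles slide by Lemma~\ref{lem:slide}. So the proof of Proposition~\ref{prop:span} applies, and all spaces of $2$-morphisms are bounded below.

Write $\lambda_i=n_{i-\hf}-n_{i+\hf}$ with $n_0=0$. For a colour $h\ne\hf$ with $a=\lambda_h\ge0$, the $1$-morphism $1_\lambda$ is a summand of $E_h^{(a)}F_h^{(a)}1_\lambda$, and symmetrically if $\lambda_h\le0$ \cite[Theorem 5.9]{KLMS12}. So the set of non-zero weights is stable under permutations of $n_1,\dots,n_r$. Since $n_1\in\{0,1\}$ for all of them, every $n_u$ lies in $\{0,1\}$.

Consequently $E_h1_\lambda\ne0$ forces $\lambda_h=-1$, $F_h1_\lambda=0$ and $E_h1_{\lambda+\alpha_h}=0$. By (R4) and (R6), the cups and caps then make $E_h1_\lambda$ an equivalence. So every word is zero or an equivalence. Each of its endomorphisms is therefore given by an element of $\End^\bullet(1_\lambda)$ placed on the right.

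It follows that the image of $J$ in $\End^\bullet(X)$ lies in an ideal generated by central elements of degree $2$. Since $\End^\bullet(X)$ is bounded below, the elements of degree zero in this ideal are nilpotent.
\end{proof}

\end{document}
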